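\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\emph{#1.}\ }

\begin{document}

\title{Markovianity of non-linear Dirichlet functionals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brigati and Dello Schiavo which characterizes order preservation and $L^\infty$-non-expansiveness of a convex gradient flow through its semigroup, generator, resolvent, and energy. A nearest-point argument leads directly from the semigroup to the energy, and a telescoping sum gives the lattice and unit-contraction inequalities. No invariance theorem is quoted, and no Yosida regularization is used.
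\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathfrak A,\mathsf m)$ be a measure space and $L^2$ its real Lebesgue space. By the Beurling--Deny criteria, the semigroup of a closed quadratic form on $L^2$ is sub-Markovian exactly when suitable truncations do not increase the form. Analogues for convex functionals go back to B\'enilan and Picard \cite{BenPic79}, Barth\'elemy \cite{Bar96}, and Cipriani and Grillo \cite{CipGri03}; see also \cite{BriHar22,Puc25}. Brigati and Dello Schiavo \cite[Thm.~4.44]{BriDel25} compare the semigroup, the generator, the resolvent, and the energy, without assuming that the energy is densely defined. This note gives a simpler proof of their theorem.

\step{Markovianity and Dirichlet functionals}
Let $E\colon L^2\to(-\infty,\infty]$ be proper, convex, and lower semicontinuous. Denote by $A=\partial E$ its generator, by $A^\circ$ the minimal section of $A$, by $J_\lambda$ its resolvent, and by $T_t$ its semigroup on $C=\overline{D(E)}$; see \S\ref{s:prelim}. We write $P_S$ for the projection onto a closed convex set $S$, and $E^{\oplus2}(u,v)=E(u)+E(v)$. Consider the following subsets of $L^2\oplus L^2$:
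\[
C_\le=\{(u,v):u\le v\},\qquad C_\alpha=\{(u,v):|u-v|\le\alpha\},\quad\alpha\ge0 .
\]
With $H_\alpha(u,v)=(v-\alpha)\vee u\wedge(v+\alpha)$, we attach to them the maps
\[
\rho_{C_\le}(u,v)=(u\wedge v,\,u\vee v),\qquad
\rho_{C_\alpha}(u,v)=\big(H_\alpha(u,v),\,H_\alpha(v,u)\big).
\]

A map $B\colon D\subset L^2\to L^2$ \emph{preserves} $S$ if $(Bu,Bv)\in S$ whenever $u,v\in D$ and $(u,v)\in S$. Thus $B$ preserves $C_\le$ if and only if it is \emph{order-preserving}. It preserves every $C_\alpha$ if and only if it is \emph{$L^\infty$-non-expansive}, as one sees by taking $\alpha=\|u-v\|_\infty$ when this is finite. A map with both properties is \emph{sub-Markovian}.

\subsection{Main result}

\begin{theorem}[Markovianity, cf.~{\cite[Thm.~4.44]{BriDel25}}]\label{t:main}
Let $S=C_\le$, or $S=C_\alpha$ for some $\alpha\ge0$. The following are equivalent:
\begin{itemize}
\item[$(E)$] $E^{\oplus2}(P_Sw)\le E^{\oplus2}(w)$ for every $w\in L^2\oplus L^2$;
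\item[$(E')$] $E^{\oplus2}(\rho_Sw)\le E^{\oplus2}(w)$ for every $w\in L^2\oplus L^2$;
\item[$(J)$] $J_\lambda$ preserves $S$ for every $\lambda>0$;
\item[$(A)$] $P_C$ preserves $S$, and $\langle(A^\circ u,A^\circ v),\,w-P_Sw\rangle\ge0$ for every $w=(u,v)\in D(A)\times D(A)$;
\item[$(T)$] $P_C$ preserves $S$, and so does $T_t$ for every $t\ge0$.
\end{itemize}
\end{theorem}

This contains every assertion of \cite[Thm.~4.44]{BriDel25}. The domain assumption made there says that $P_C=J_0$ preserves each $S$. We have moved it into $(A)$ and $(T)$, so that one statement covers both the equivalences under that assumption and the implications valid without it.

For $S=C_\le$ we obtain the first group of equivalences in \cite{BriDel25}, where the three inequalities above are labelled $(E_7)$, $(E_7')$, $(A_7')$. Taking $S=C_\alpha$ for all $\alpha\ge0$ gives the second group, with $(E_8)$, $(E_8')$, $(A_8')$. Taking all these sets together gives the third group, since $E$ is called a \emph{Dirichlet functional}, resp.\ $A$ a \emph{Dirichlet operator}, when the inequality in $(E)$, resp.\ $(A)$, holds for all of them.

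\subsection{Comparison with earlier proofs}
The proof in \cite{BriDel25}, which follows \cite{CipGri03}, has three substantial ingredients.
\begin{itemize}
\item Br\'ezis' theorem on invariant convex sets \cite[Prop.~4.5]{Bre73} is quoted to pass from $(T)$ to $(J)$.
\item The Yosida regularizations of $A$ and $E$, with their differentiability and convergence properties, are used to pass from $(J)$ to $(E)$ and to $(A)$.
\item Barth\'elemy's theorem \cite[Prop.~2.5]{Bar96} is quoted to pass from $(E)$ to $(E')$. It requires a twist condition, which is checked by cases in \cite[\S2]{BriHar22}, with a correction in \cite[\S3]{Puc25}.
\end{itemize}

We use none of these. Two observations replace them.

First, a gradient flow initially moves strictly closer to any point of lower energy. If projecting $w$ onto an invariant set raised the energy, the flow started at the projection would reach a point of the set closer to $w$ than the nearest one. This closes a cycle $(E)\Rightarrow(J)\Rightarrow(A)\Rightarrow(T)\Rightarrow(E)$ whose other steps are immediate (Proposition~\ref{p:cycle}).

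Second, $\rho_S=2P_S-I$, and the inequalities $(E)$ telescope to $(E')$ along two parallel segments (Lemma~\ref{l:reflect}).

The doubling of the space is taken from \cite{CipGri03}, and other borrowed ideas are credited in Remarks~\ref{r:cycle} and~\ref{r:reflect}. The proof is completed in \S\ref{s:markov}. As a by-product, \S\ref{s:inv} recovers the characterization of invariant sets in \cite[Thm.~1.3]{BriDel25} in a stronger form.

\section{Convex energies, resolvents, and semigroups}\label{s:prelim}

Let $H$ be a real Hilbert space. The projection $P_M$ onto a non-empty closed convex set $M\subset H$ is non-expansive. The point $P_Mx$ is the unique point of $M$ nearest to $x$, and also the unique $k\in M$ with $\langle x-k,g-k\rangle\le0$ for all $g\in M$. The latter description gives
\begin{equation}\label{eq:ray}
P_M\big(P_Mx+\theta(x-P_Mx)\big)=P_Mx,\qquad\theta\ge0 .
\end{equation}

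Let $E\colon H\to(-\infty,\infty]$ be proper, convex, and lower semicontinuous, and set $D(E)=\{E<\infty\}$. Its subdifferential $A=\partial E$ is defined by
\begin{equation}\label{eq:subdiff}
a\in Ax\iff x\in D(E)\ \text{ and }\ \langle a,y-x\rangle\le E(y)-E(x)\ \text{ for all }y\in H .
\end{equation}
For $x\in D(A)=\{x:Ax\ne\varnothing\}$, the element of least norm in $Ax$ is denoted by $A^\circ x$. The sets $D(A)$ and $D(E)$ have the same closure $C$ \cite[Prop.~2.11]{Bre73}. We need only the basic facts which come with the construction of $J_\lambda$ and $T_t$.

\step{Resolvents {\cite[Lem.~2.1, Prop.~2.2, Thm.~2.2]{Bre73}}}
For $\lambda>0$ and $x\in H$, the point $J_\lambda x=(I+\lambda A)^{-1}x$ is the unique minimizer of $E+\frac1{2\lambda}\|\cdot-x\|^2$. Each $J_\lambda$ is non-expansive, and $J_\lambda x\to P_Cx$ as $\lambda\downarrow0$.

\step{Semigroups {\cite[Thm.~3.1]{Bre73}}}
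For $z\in D(A)$ there is a unique Lipschitz curve $(z_t)_{t\ge0}$ in $D(A)$ with $z_0=z$ and $\dot z_t=-A^\circ z_t$ for a.e.~$t$. The maps $z\mapsto z_t$ extend to non-expansive maps $T_t\colon C\to C$, and $T_tx\to x$ as $t\downarrow0$ for every $x\in C$. At each time at which the differential equation holds, we have
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\,\frac12\|z_t-y\|^2=\langle A^\circ z_t,\,y-z_t\rangle,\qquad y\in H .
\end{equation}

\section{Equivalence theorems}

\subsection{Preservation of convex sets}
We keep the setting of \S\ref{s:prelim}.

\begin{proposition}\label{p:cycle}
Let $M\subset H$ be non-empty, closed, and convex, and set $P=P_M$. The following are equivalent:
\begin{itemize}
\item[(i)] $E(Px)\le E(x)$ for every $x\in H$;
\item[(ii)] $J_\lambda M\subset M$ for every $\lambda>0$;
\item[(iii)] $P_CM\subset M$, and $\langle A^\circ x,x-Px\rangle\ge0$ for every $x\in D(A)$;
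\item[(iv)] $P_CM\subset M$, and $T_t(C\cap M)\subset M$ for every $t\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $x\in M$ and $y=J_\lambda x$. Then $E(Py)\le E(y)$ and $\|Py-x\|\le\|y-x\|$. By uniqueness of the minimizer, $y=Py\in M$.

\medskip
(ii)$\Rightarrow$(iii). Letting $\lambda\downarrow0$ gives $P_CM\subset M$. Let $x\in D(A)$. Since $J_\lambda Px\in M$ and $x=J_\lambda(x+\lambda A^\circ x)$,
\[
\|x-Px\|^2\le\|x-J_\lambda Px\|^2\le\|x-Px+\lambda A^\circ x\|^2 .
\]
Expand the last square, cancel $\|x-Px\|^2$, divide by $\lambda$, and let $\lambda\downarrow0$.

\medskip
(iii)$\Rightarrow$(iv). Let $z\in D(A)$. The function $\delta(t)=\frac12\dist(z_t,M)^2$ is locally Lipschitz, and $\delta(t)\le\frac12\|z_t-Pz_s\|^2$ with equality at $t=s$. Hence, by \eqref{eq:derivative},
\[
\delta'(s)=\langle A^\circ z_s,\,Pz_s-z_s\rangle\le0\qquad\text{for a.e. }s>0 .
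\]
Thus $\dist(T_tz,M)\le\dist(z,M)$, and this extends to every $z\in C$ by continuity.

\medskip
(iv)$\Rightarrow$(i). Let $y\in D(E)$ and $x=Py$. The point $P_Cx$ lies in $M$, and $\|P_Cx-y\|\le\|x-y\|$ because $y\in C$. By uniqueness of the nearest point, $x=P_Cx\in C$.

Suppose that $E(x)>E(y)$, possibly with $E(x)=\infty$. By lower semicontinuity there are $\varepsilon,r>0$ such that $E\ge E(y)+\varepsilon$ on the closed ball of radius $2r$ about $x$. Choose $\tau>0$ with $\|T_tx-x\|\le r$ for $t\le\tau$. If $z\in D(A)$ and $\|z-x\|\le r$, then $z_t$ stays in that ball for $t\le\tau$, since $T_t$ is non-expansive. By \eqref{eq:derivative} and \eqref{eq:subdiff},
\begin{equation}\label{eq:evi}
\frac{d}{dt}\,\frac12\|z_t-y\|^2\le E(y)-E(z_t)\le-\varepsilon\qquad\text{for a.e. }t\in(0,\tau).
\end{equation}
Integrating and letting $z\to x$, we find $\|T_\tau x-y\|^2\le\|x-y\|^2-2\varepsilon\tau$. Since $T_\tau x\in M$, this contradicts $x=Py$.
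\end{proof}

\begin{remark}[Comparison with {\cite{Bre73,Bar96,CipGri03}}]\label{r:cycle}
The statement is known. It combines \cite[Prop.~4.5]{Bre73} with the energy criterion of \cite{Bar96} and \cite[Thm.~3.4]{CipGri03}; see \cite[Prop.~3.42]{BriDel25}. Our first three implications are the customary arguments, with the Yosida regularization removed. In the fourth, the first inequality in \eqref{eq:evi} is the evolution variational inequality \cite{AmbGigSav08}, and starting the evolution at $Py$ is an idea familiar from the linear criterion of Ouhabaz \cite{Ouh96}. The saving comes from combining the two, so that the resolvent never has to be reconstructed from the semigroup.
\end{remark}

\subsection{Equivalence of projections and reflections}
Let $K\subset H$ be non-empty, closed, and convex. For $u,v\in H$ set
\[
p=p(u,v)=(u-v)-P_K(u-v),
\]
and consider the non-empty closed convex set $S_K=\{(u,v)\in H\oplus H:u-v\in K\}$. Since $2\|(f,g)\|^2=\|f+g\|^2+\|f-g\|^2$, the point of $S_K$ nearest to $(u,v)$ has sum $u+v$ and difference $P_K(u-v)$. That is,
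\begin{equation}\label{eq:projection}
P_{S_K}(u,v)=\big(u-\tfrac12p,\ v+\tfrac12p\big).
\end{equation}

\begin{lemma}\label{l:reflect}
The following conditions are equivalent:
\begin{align}
E(u-\tfrac12p)+E(v+\tfrac12p)&\le E(u)+E(v)\qquad\text{for all }u,v\in H;\label{eq:half}\\
E(u-p)+E(v+p)&\le E(u)+E(v)\qquad\text{for all }u,v\in H.\label{eq:full}
\end{align}
\end{lemma}

\begin{proof}
By convexity, \eqref{eq:full} implies \eqref{eq:half}. Conversely, assume \eqref{eq:half}. Fix $u,v\in D(E)$, let $k=P_K(u-v)$, so that $u=v+k+p$, and set
\[
\varphi(s)=E(v+k+sp),\qquad\psi(s)=E(v+sp).
\]
We must show that $\varphi(0)+\psi(1)\le\varphi(1)+\psi(0)$. For $r\le s$, the pair $(v+k+sp,\,v+rp)$ has difference $k+(s-r)p$, whose projection onto $K$ is $k$ by \eqref{eq:ray}. For this pair, \eqref{eq:half} reads
\begin{equation}\label{eq:midpoint}
\varphi\big(\tfrac{r+s}2\big)+\psi\big(\tfrac{r+s}2\big)\le\varphi(s)+\psi(r).
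\end{equation}
Since $\varphi(1)$ and $\psi(0)$ are finite, \eqref{eq:midpoint} and repeated bisection show that $\varphi$ and $\psi$ are finite at all dyadic points of $(0,1)$. For $n$ a power of $2$, we may therefore rearrange \eqref{eq:midpoint} as
\[
\varphi\big(\tfrac jn\big)-\varphi\big(\tfrac{j+1}n\big)\le\psi\big(\tfrac{j-1}n\big)-\psi\big(\tfrac jn\big),\qquad j=1,\dots,n-1 .
\]
Summing over $j$ gives $\varphi(\frac1n)+\psi(1-\frac1n)\le\varphi(1)+\psi(0)$. Let $n\to\infty$ and use lower semicontinuity.
\end{proof}

\begin{remark}[Comparison with {\cite{Bar96,BriHar22}}]\label{r:reflect}
(a) The lemma takes the place of \cite[Prop.~2.5]{Bar96}, as restated in \cite[Thm.~2.3]{BriHar22}, where the two segments already appear. Adding contraction inequalities and cancelling finite terms is also the method of \cite[\S3]{BriHar22} and \cite[\S3]{Puc25}, where it serves to derive further contractions from $(E')$. Our proof of \eqref{eq:half}$\Rightarrow$\eqref{eq:full} uses no property of $E$ other than lower semicontinuity.

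(b) A remark in \S2.1 of the arXiv version of \cite{BriHar22} suggests deducing $(E')$ for $C_\alpha$ from convexity, by averaging the first component of $P_{C_\alpha}(u,v)$ and the second component of $P_{C_\alpha}(v,u)$. Both components equal $u-\frac12p$, whereas $H_\alpha(u,v)=u-p$, so that shortcut does not replace the lemma.
\end{remark}

\section{Sub-Markovianity}\label{s:markov}

We prove the theorem for an arbitrary set $K$, and then specialize.

\begin{theorem}\label{t:general}
Let $E$ be proper, convex, and lower semicontinuous on a real Hilbert space $H$, and let $K\subset H$ be non-empty, closed, and convex. The five conditions of Theorem~\ref{t:main} are equivalent with $H$ in place of $L^2$, with $S=S_K$, and with $\rho_S(u,v)=(u-p,v+p)$.
\end{theorem}

\begin{proof}
By \eqref{eq:projection}, the equivalence of $(E)$ and $(E')$ is Lemma~\ref{l:reflect}.

Varying one component at a time in \eqref{eq:subdiff} shows that $\partial(E^{\oplus2})(u,v)=Au\times Av$. Hence the minimal section, the resolvent, and, by uniqueness, the semigroup of $E^{\oplus2}$ act componentwise. So does the projection onto $\overline{D(E^{\oplus2})}=C\times C$. Therefore $(E)$, $(J)$, $(A)$, $(T)$ are conditions (i)--(iv) of Proposition~\ref{p:cycle} for the functional $E^{\oplus2}$ and the set $M=S_K$.
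\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:general} in $H=L^2$ to the following sets, whose projections are found by pointwise minimization.

For $K=\{f:f\le0\}$ we have $S_K=C_\le$ and $P_Kf=f\wedge0$. Thus $p=(u-v)_+$ and $(u-p,v+p)=(u\wedge v,u\vee v)$.

For $K=\{f:|f|\le\alpha\}$ we have $S_K=C_\alpha$ and $P_Kf=(-\alpha)\vee f\wedge\alpha$. Since $P_K$ is odd,
\[
(u-p,\,v+p)=\big(v+P_K(u-v),\ u+P_K(v-u)\big)=\big(H_\alpha(u,v),\,H_\alpha(v,u)\big).\qedhere
\]
\end{proof}

\section{Invariance}\label{s:inv}

This section is not needed for Theorem~\ref{t:main}. It records what Theorem~\ref{t:general} gives when $K$ is a subspace.

\begin{corollary}\label{c:inv}
Let $E\colon H\to[0,\infty]$ be convex and lower semicontinuous with $E(0)=0$. Let $R$ be an orthogonal projection and $R^\perp=I-R$. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ commutes with $P_C$ on $H$, and with every $T_t$ on $C$;
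\item[(ii)] $a\in Af$ implies $Ra\in A(Rf)$;
\item[(iii)] $R$ commutes with $J_\lambda$ for every $\lambda>0$;
\item[(iv)] $E(f)=E(Rf)+E(R^\perp f)$ for every $f\in H$.
\end{itemize}
In particular, each condition holds for $R$ if and only if it holds for $R^\perp$.
\end{corollary}

\begin{proof}
Conditions (ii) and (iii) are equivalent, since the graph of $J_\lambda$ is $\{(f+\lambda a,f):a\in Af\}$.

Take $K=\ker R$, so that $p=R(u-v)$. Condition $(E')$ reads
\[
E(R^\perp u+Rv)+E(Ru+R^\perp v)\le E(u)+E(v),\qquad u,v\in H .
\]
This follows from (iv). Conversely, applying it twice shows that it is an equality, and $v=0$ then gives (iv).

A map $B$ preserves $S_K$ if and only if $Ru=Rv$ implies $RBu=RBv$, which is the case when $B$ commutes with $R$. By Theorem~\ref{t:general}, each of (i) and (iii) therefore implies (iv).

Assume (iv), and let $B$ be $P_C$, $J_\lambda$, or $T_t$. Then $B0=0$, because $0$ minimizes $E$. Theorem~\ref{t:general}, applied to $\ker R$ and to $\ker R^\perp$, gives $RBf=RB(Rf)$ and $R^\perp B(Rf)=R^\perp B0=0$. Hence $RBf=B(Rf)$. For $B=T_t$ we used that $RC\subset C$, which follows from the case $B=P_C$.
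\end{proof}

\begin{remark}[Comparison with {\cite{BriDel25}}]
When $R$ is multiplication by the characteristic function of $Y\in\mathfrak A$, the corollary gives \cite[Thm.~1.3]{BriDel25}, where (i)--(iii) are imposed on both $Y$ and its complement. It also shows that one of the two sets suffices. In the terminology of \cite{BriDel25}, every strongly $E$-invariant set is doubly $E$-invariant as soon as $0$ minimizes $E$.
\end{remark}

\end{document}
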